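\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\rr}{{\mathbb R_+}}
\newcommand{\dt}{\partial_t}
\newcommand{\da}{\partial_a}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bmax}{\beta_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Existence and tear-off for adhesion by transient linkages]
{A short proof of existence and tear-off for a model of adhesion by transient elastic linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mili\v si\'c and Oelz studied an age-structured model of adhesion in which the off-rate of a bond is an unbounded Lipschitz function of its elongation. They obtained local existence and uniqueness, global existence under a small load, and tear-off under a large one. We give a short self-contained proof of these results. Taking the birth rate of bonds and the position of the binding site as unknowns, we reduce the model to two scalar Volterra equations, which a single contraction solves up to the tear-off time.

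The load condition for global existence comes out slightly weaker. The same argument gives well-posedness and tear-off for Bell's exponential off-rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A crawling cell holds on to its substrate through protein bonds that form, stretch and break. In the models of the lamellipodium of \cite{OSS,OS}, this turnover is the origin of friction. Stretched bonds usually break faster, so that a large enough force can detach a binding site altogether. Mili\v si\'c and Oelz \cite{MO16} proved that a model for a single site displays both lasting attachment and tear-off, depending on the load.

In this model the density $\rho(t,a)$ of bonds of age $a$ solves
\begin{equation}\label{eq.rho}
\left\{
\begin{aligned}
&\e\dt\rho+\da\rho+\zeta(u)\rho=0, && t>0,\ a>0,\\
&\rho(t,0)=\beta(t)(1-\mu(t)), && t>0,\\
&\rho(0,a)=\rho_I(a), && a\ge0,
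\end{aligned}
\right.
\end{equation}
where $\mu(t):=\int_\rr\rho(t,a)\,da$ is the total mass, $\beta$ the on-rate, $\zeta$ the off-rate, and $\e>0$ is fixed. The elongation $u(t,a)$ of the bonds solves
\begin{equation}\label{eq.u}
\left\{
\begin{aligned}
&\e\dt u+\da u=g(t):=\frac1{\mu}\Big(\e f'+\int_\rr\zeta(u)\,u\,\rho\,da\Big), && t>0,\ a>0,\\
&u(t,0)=0, && t>0,\\
&u(0,a)=u_I(a), && a\ge0,
\end{aligned}
\right.
\end{equation}
where $f(t)$ is the external force. Equation \eqref{eq.u} was introduced in \cite{MO15}. It is the time derivative of the force balance $\int_\rr u\rho\,da=f$, which had been studied in \cite{MO11} for a prescribed off-rate.

The coupled system was solved in \cite{MO15} for bounded $\zeta$, and in \cite{MO16} for Lipschitz $\zeta$. The method of \cite{MO16} is a fixed point for $u$ in a weighted space, and it was extended to a space dependent model in \cite{MO18}. Its main difficulty is the term $\int\zeta(u)u\rho\,da$, whose integrand grows quadratically in $u$. Both this term and $1/\mu$ are cut off. The contraction rests on moment bounds and on a hierarchy of weighted stability estimates for $\rho$. A Riccati inequality then removes the first cut-off, and an analysis of the normalized density $\rho/\mu$ removes the second.

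The purpose of this note is to show that the quadratic term need not enter the fixed point. Take $\e=1$ and write $u(t,a)=z(t)-z(t-a)$, where $z$ is the position of the site. The undifferentiated force balance reads
\begin{equation}\label{eq.idea}
\mu(t)\,z(t)=f(t)+\int_{-\infty}^t z(s)\,\rho(t,t-s)\,ds .
\end{equation}
Here $\rho(t,t-s)$ is the birth rate $b(s)$ times a survival factor $\exp(-\int\zeta)$. The off-rate appears only in this factor, and $x\mapsto e^{-x}$ is bounded by $1$ and $1$-Lipschitz on $\rr$. The size of $\zeta$ is therefore irrelevant. As long as $\mu$ stays away from zero, $(b,z)$ solves a locally Lipschitz Volterra system with linear growth. None of the estimates listed above is needed to solve it.

The ingredients have precedents. Gurtin and MacCamy \cite{GM} reduced a nonlinear age-structured model to integral equations for the birth rate and the total population, and exponentially weighted norms go back to Bielecki \cite{Bi}. When the density $\rho$ is \emph{given}, fixed points for the position are used in \cite[Section~3.2]{MO18} and \cite{MS}. The time regularity of the position is obtained in \cite{MO18} much as in Lemma~\ref{lem.equiv} below. Our contribution is to solve the \emph{coupled} problem in these variables. The equivalence of \eqref{eq.u} with the force balance and the estimate of Lemma~\ref{lem.apriori} are due to \cite{MO15}, Lemma~\ref{lem.sat} is due to \cite{MO11}, and the comparison arguments of Sections~\ref{sec.global} and~\ref{sec.tear} are those of \cite{MO16}. All of them are proved here.

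Section~\ref{sec.prel} sets up the change of unknowns and Section~\ref{sec.cut} contains the contraction. In Section~\ref{sec.local} we deduce that a unique solution exists until its mass vanishes, and we recover the explicit time of \cite[Theorem~5.1]{MO16}. Section~\ref{sec.global} gives global existence \cite[Proposition~6.1, Theorem~6.2]{MO16}, and Section~\ref{sec.tear} gives positivity and tear-off \cite[Theorem~7.1, Proposition~7.3]{MO16}. These numbers refer to the arXiv version. Bell's law $\zeta(u)=\zeta_0e^{|u|}$ \cite{Be}, which was left open in \cite{MO16}, is treated in the appendix.

\section{Assumptions, preliminary results and an a-priori estimate}\label{sec.prel}

\subsection{Hypotheses}

The following assumptions hold throughout. They are those of \cite{MO16}, without the uniform positive lower bound on $\zeta$.

\begin{assu}\label{ass.rates}\leavevmode
\begin{enumerate}[a)]
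\item The off-rate $\zeta:\RR\to(0,\infty)$ is Lipschitz, with constant $L$.
\item The on-rate $\beta$ is continuous on $\rr$, and $0<\bmin\le\beta\le\bmax$.
\item The force $f$ is Lipschitz on bounded intervals of $\rr$.
\end{enumerate}
\end{assu}

\begin{assu}\label{ass.data}\leavevmode
\begin{enumerate}[a)]
\item The density $\rho_I\in L^\infty(\rr)$ is nonnegative, its mass $\mu_I$ lies in $(0,1)$, and $\int_\rr a^2\rho_I\,da<\infty$.
\item The elongation $u_I$ is measurable, and $u_I(a)/(1+a)$ is bounded.
\end{enumerate}
\end{assu}

A force given only on $[0,T]$ is extended by $f(T)$. Let $X_T$ be the space of functions $u$ such that $u/(1+a)\in L^\infty((0,T)\times\rr)$. A \emph{solution on $[0,T]$} is a pair
\[
(\rho,u)\in C([0,T];L^1(\rr))\times X_T,
\]
with $\mu>0$ on $[0,T]$ and $g\in L^1(0,T)$, which satisfies \eqref{eq.rho}--\eqref{eq.u} along characteristics. The formulas are written out below.

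The substitution $t=\e\tilde t$ turns \eqref{eq.rho}--\eqref{eq.u} into the same system with $\e=1$. \emph{We take $\e=1$ in Sections~\ref{sec.prel} and~\ref{sec.cut} and in all proofs}, and state the final results for general $\e$.

\subsection{Birth rate and position}

We label each bond by its birth time $s=t-a$. Any pair $(b,z)\in C([0,T])^2$ is extended to the past by
\[
b(s):=\rho_I(-s),\qquad z(s):=-u_I(-s),\qquad s<0,
\]
with no continuity required at $s=0$. For $t\in[0,T]$ and $s\le t$, and with $s^+:=\max(s,0)$, we set
\begin{equation}\label{eq.vr}
v(t,s):=z(t)-z(s),\qquad r(t,s):=b(s)\exp\Big(-\int_{s^+}^t\zeta(v(\tau,s))\,d\tau\Big).
\end{equation}
We then put $\rho(t,a):=r(t,t-a)$ and $u(t,a):=v(t,t-a)$. Since $|r|\le|b|$, the assumptions give, uniformly in $t$,
\begin{equation}\label{eq.dom}
(1+|z(s)|)\,\big(1+\zeta(v(t,s))\big)\,|r(t,s)|\le C(1+|z(s)|)^2|b(s)|\in L^1(-\infty,T).
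\end{equation}
Clearly $u\in X_T$ and $\rho$ is bounded. Moreover $\rho\in C([0,T];L^1(\rr))$, by dominated convergence and continuity of translations in $L^1$. We write
\[
\av{w}(t):=\int_{-\infty}^t w(t,s)\,r(t,s)\,ds,\qquad N(t):=\int_{-\infty}^t z(s)\,r(t,s)\,ds .
\]
Thus $\mu=\av1$ and $g=(f'+\av{\zeta(v)v})/\mu$. By \eqref{eq.dom}, $g$ is bounded if $\mu>0$ on $[0,T]$.

Integrating \eqref{eq.rho}--\eqref{eq.u} along the lines $t-a=s$ gives exactly \eqref{eq.vr}, with
\begin{equation}\label{eq.sol}
b(t)=\beta(t)(1-\mu(t)),\qquad z(t)=\int_0^tg(\tau)\,d\tau,\qquad t\in[0,T].
\end{equation}
So \emph{a solution is the same thing as a pair $(b,z)\in C([0,T])^2$ satisfying $\mu>0$ and \eqref{eq.sol}.} In the next three lemmas, $(b,z)$ is any element of $C([0,T])^2$.

\begin{lemma}\label{lem.bal}
Let $w(t,s)$ be measurable, Lipschitz in $t\in[s^+,T]$ uniformly in $s$, and such that $|w(t,s)|\le C(1+|z(s)|)$. Then $\av w$ is Lipschitz on $[0,T]$, and
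\[
\av w'=w(t,t)\,b(t)+\av{\dt w-\zeta(v)w}\quad\text{a.e.}
\]
In particular $\mu$ and $N$ are Lipschitz, and $\mu'=b-\av{\zeta(v)}$.
\end{lemma}

\begin{proof}
Integrate $\dt(wr)=(\dt w-\zeta(v)w)r$ from $s^+$ to $t$, and then over $s<t$. By \eqref{eq.dom} Fubini's theorem applies, and
\[
\av w(t)=\av w(0)+\int_0^tw(s,s)\,b(s)\,ds+\int_0^t\av{\dt w-\zeta(v)w}(\tau)\,d\tau ,
\]
where both integrands are bounded.
\end{proof}

\begin{lemma}\label{lem.sat}
Suppose that $b(t)=\beta(t)(1-\mu(t))$ whenever $\mu(t)<1$. Then $\mu<1$ on $[0,T]$, and hence $r\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ first reaches $1$ at time $t_1$. Before $t_1$ we have $r\ge0$, so that $\mu'\le\bmax(1-\mu)$. This gives $1-\mu(t_1)\ge(1-\mu_I)e^{-\bmax t_1}>0$, a contradiction.
\end{proof}

Set $F(t):=f(t)-f(0)+\int_\rr u_I\rho_I\,da$. If the force balance holds initially, then $F=f$.

\begin{lemma}\label{lem.equiv}
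Suppose that $\mu>0$ on $[0,T]$. Then $z(t)=\int_0^tg$ on $[0,T]$ if and only if $\mu z=F+N$ on $[0,T]$, that is, $\av v=F$.
\end{lemma}

\begin{proof}
Either identity makes $z$ Lipschitz on $[0,T]$, because $g$ is bounded and $\mu$, $F$, $N$ are Lipschitz. We may thus take $w=v$ in Lemma~\ref{lem.bal}, and the claim follows from
\[
(\av v-F)'=\mu\,(z'-g),\qquad(\av v-F)(0)=\mu_I\,z(0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.apriori}
Every solution satisfies
\[
\av{|v|}(t)\le M(t):=\int_\rr|u_I|\rho_I\,da+\int_0^t|f'|\,d\tau .
\]
\end{lemma}

\begin{proof}
Since $r\ge0$, Lemma~\ref{lem.bal} gives $\av{|v|}'\le\mu|g|-\av{\zeta(v)|v|}\le|f'|$.
\end{proof}

\section{Global existence for a cut-off Volterra system}\label{sec.cut}

Given $T>0$ and $m>0$, we define a map from $C([0,T])^2$ into itself by
\[
\Phi_m(b,z):=\Big(\beta\,(1-\mu)^+,\ \frac{F+N}{\max(\mu,m)}\Big).
\]

\begin{theorem}\label{thm.cut}
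For all $T>0$ and $m>0$, the map $\Phi_m$ has exactly one fixed point.
\end{theorem}

\begin{proof}
a) \emph{An invariant set.} Let $A:=\max_{[0,T]}|F|+\int_\rr|u_I|\rho_I\,da$. Let $\mathcal K$ be the nonempty closed set of pairs such that
\[
0\le b(t)\le\bmax,\qquad|z(t)|\le\frac Am\,e^{\bmax t/m},\qquad t\in[0,T].
\]
For such a pair $0\le r(t,s)\le b(s)$. Hence $\mu\ge0$ and
\[
|F+N|(t)\le A+\bmax\int_0^t|z|\,ds\le A\,e^{\bmax t/m},
\]
so that $\Phi_m(\mathcal K)\subset\mathcal K$.

b) \emph{Contraction.} Take two pairs with $0\le b_i\le\bmax$ and $|z_i|\le R$ on $[0,T]$. Put $\delta:=|b_1-b_2|+|z_1-z_2|$, which vanishes for $s<0$, and $\Delta(t):=\int_0^t\delta\,ds$. Since $e^{-x}$ is bounded by $1$ and $1$-Lipschitz on $\rr$, formula \eqref{eq.vr} gives
\begin{equation}\label{eq.lip}
|r_1-r_2|(t,s)\le\delta(s)+L\,b_1(s)\big(\Delta(t)+T\delta(s)\big).
\end{equation}
Let $C$ denote positive constants depending only on the data, $T$, $m$ and $R$. As $\int_{-\infty}^T(1+|z_1|)b_1\,ds\le C$, we obtain
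\[
|\mu_1-\mu_2|(t)+|N_1-N_2|(t)\le\int_{-\infty}^t(1+|z_1|)\,|r_1-r_2|\,ds+\bmax\Delta(t)\le C\Delta(t).
\]
Moreover $|F+N_i|\le C$, and the denominator in $\Phi_m$ is at least $m$. Therefore, with the $\ell^1$ norm on $\RR^2$,
\[
|\Phi_m(b_1,z_1)-\Phi_m(b_2,z_2)|(t)\le C\int_0^t\delta(s)\,ds .
\]
With this last constant $C$, the map $\Phi_m$ is $\frac12$-Lipschitz on such pairs for the norm $\max_{[0,T]}e^{-2Ct}(|b|+|z|)$.

Banach's theorem now provides a fixed point in $\mathcal K$. Any fixed point has $b\ge0$, hence $\mu\ge0$ and $b\le\bmax$ on $[0,T]$. So step b), with $R$ large, applies to any two fixed points and shows that they coincide.
\end{proof}

\section{Local existence and continuation for the coupled problem}\label{sec.local}

\begin{theorem}\label{thm.local}
There exists $T_*\in(0,\infty]$ such that \eqref{eq.rho}--\eqref{eq.u} has a unique solution on $[0,T]$ for every $T<T_*$. It satisfies $\rho\ge0$ and $0<\mu<1$. If $T_*$ is finite, then $\mu(t)\to0$ as $t\uparrow T_*$.
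\end{theorem}

\begin{proof}
By Lemmas~\ref{lem.sat} and~\ref{lem.equiv}, a pair with $\mu\ge m$ on $[0,T]$ is a solution if and only if it is a fixed point of $\Phi_m$. Also, a fixed point remains one when restricted to a shorter interval $[0,T']$.

Two solutions on $[0,T]$ are fixed points of the same $\Phi_m$ for $m$ small, so they coincide. If $m<\mu_I$, the fixed point of $\Phi_m$ has $\mu>m$ near $t=0$, and is a solution there. Hence there is a unique solution on a maximal interval $[0,T_*)$. Its bounds follow from Lemma~\ref{lem.sat}.

Suppose that $T_*<\infty$. Since $\mu(t)-\bmax t$ is nonincreasing, $\mu$ has a limit at $T_*$. If this limit is positive, choose $0<m<\inf_{[0,T_*)}\mu$. The fixed point of $\Phi_m$ on $[0,T_*+1]$ agrees with the solution on $[0,T_*)$. By continuity its mass exceeds $m$ slightly beyond $T_*$, which contradicts maximality.
\end{proof}

This completes the proof of well-posedness. The local theorem of \cite{MO16} also bounds from below the time that $\mu$ needs to fall to a given level. We recover this bound next, although nothing else depends on it. The proof follows the same two quantities as \cite[Propositions~3.3 and~4.2]{MO16}, but uses only linear inequalities. Fix $T>0$ and set
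\begin{gather*}
M:=M(T),\qquad K:=\zeta(0)+2LM,\qquad p_I:=\int_\rr\zeta(u_I)|u_I|\rho_I\,da,\\
\bar\zeta:=\zeta(0)+\frac1{\mu_I}\int_\rr\zeta(u_I)\rho_I\,da,\qquad
\gamma:=L\big(\e\|f'\|_{L^\infty(0,T)}+p_I+KM\big).
\end{gather*}

\begin{proposition}\label{prop.time}
Let $0<m<\mu_I$. If $t\in[0,T]$ satisfies
\[
\gamma\,t<\e\big(\bmin m-(\bmin+\bar\zeta)m^2\big),
\]
then $t<T_*$ and $\mu(t)>m$.
\end{proposition}

\begin{proof}
Otherwise, by Theorem~\ref{thm.local}, $\mu$ first reaches $m$ at a time $t_1\le t$ with $t_1<T_*$. On $[0,t_1]$ we have $m\le\mu<1$, and we set $Q:=\av{\zeta(v)-\bar\zeta}$ and $I(\tau):=\int_0^\tau\mu|g|$.

Since $\zeta(0)\le\bar\zeta$ and $\zeta(\zeta-\bar\zeta)\ge\bar\zeta(\zeta-\bar\zeta)$, Lemma~\ref{lem.bal} gives $Q'\le LI'-\bar\zeta Q$. As $Q(0)\le0$, it follows that $Q\le LI$. Lemma~\ref{lem.apriori} also gives $Q\le LM$.

Next, $r$ is nonincreasing in time, so $\dt(\zeta(v)|v|r)\le(\zeta(0)+2L|v|)\,|g|\,r$. Integrating in time and in $s$, and using $v(s,s)=0$ and Lemma~\ref{lem.apriori}, we get $\av{\zeta(v)|v|}\le p_I+KI/m$. Hence $I'\le|f'|+p_I+KI/m$, and so $LI'\le\gamma/m$ as long as $I\le M$. Therefore
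\[
Q(t_1)\le L\min(I(t_1),M)\le\gamma t_1/m .
\]
Finally, $\mu'=\beta(1-\mu)-\bar\zeta\mu-Q$ is continuous, and it is nonpositive at $t_1$. Thus $\bmin(1-m)-\bar\zeta m\le\gamma t_1/m$, contrary to the assumption on $t$.
\end{proof}

\begin{remark}
This is the time of \cite[Theorem~5.1]{MO16}, with $\gamma$ in place of the constant $\gamma_3$ of that paper. Both constants are independent of $m$ and are built from the same quantities. The statement there concerns a solution of \eqref{eq.rho}--\eqref{eq.u} with $1/\mu$ replaced by $1/\max(\mu,m)$. By uniqueness, such a solution agrees with ours until its mass reaches $m$.
\end{remark}

\section{Global existence for small loads}\label{sec.global}

\begin{theorem}\label{thm.global}
Let $T>0$ be such that $LM(T)\le\bmin$. Then $T_*>T$, and on $[0,T]$
\begin{equation}\label{eq.low}
\mu(t)\ge\mu_Ie^{-kt/\e}+\frac{\bmin-LM(T)}{k}\big(1-e^{-kt/\e}\big),\qquad k:=\bmin+\zeta(0).
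\end{equation}
In particular, $T_*=\infty$ if the hypothesis holds for every $T$.
\end{theorem}

\begin{proof}
For $t<\min(T,T_*)$, Lemma~\ref{lem.apriori} gives
\[
\mu'=\beta(1-\mu)-\av{\zeta(v)}\ge\bmin(1-\mu)-\zeta(0)\mu-LM(T),
\]
which integrates to \eqref{eq.low}. Thus $\mu\ge\mu_Ie^{-kT}$ at these times, and Theorem~\ref{thm.local} excludes $T_*\le T$.
\end{proof}

\begin{remark}
In \cite[Section~6]{MO16} one assumes the stronger condition $\breve\zeta:=\zeta(0)+LM(T)<\bmin$. The bound $\mu\ge\min(\mu_I,1-\breve\zeta/\bmin)$ obtained there follows from \eqref{eq.low}, since $(\bmin-LM(T))/k=1-\breve\zeta/k$.
\end{remark}

\section{Tear-off for nonnegative elongations}\label{sec.tear}

\begin{theorem}\label{thm.pos}
Suppose that $u_I\ge0$ and $f'\ge0$ a.e. Then $u\ge0$ and $g\ge\e f'/\mu$ a.e., for $t<T_*$.
\end{theorem}

\begin{proof}
Here $M(t)=F(t)$, so Lemmas~\ref{lem.equiv} and~\ref{lem.apriori} give $\av{|v|}\le\av v$. Hence $vr\ge0$ a.e., and $z'=g\ge f'/\mu\ge0$. Since $z(0)=0$ and $z\le0$ in the past, $v\ge0$.
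\end{proof}

\begin{theorem}\label{thm.tear}
Suppose that
\begin{enumerate}[i)]
\item $u_I\ge0$ and $f'\ge0$ a.e., and $f_{\min}:=f(0)=\int_\rr u_I\rho_I\,da$,
\item $\zeta(x)\ge c_0+c_1x$ for all $x\ge0$, where $c_0>-\bmin$ and $c_1>0$,
\item $c_1f_{\min}>\bmax$.
\end{enumerate}
Then $\mu$ tends to zero at the finite time $T_*$, and
\[
T_*\le t_0:=\frac{\e}{\bmin+c_0}\ln\Big(1+\frac{\mu_I(\bmin+c_0)}{c_1f_{\min}-\bmax}\Big).
\]
Moreover, with $\kappa:=\frac{t_0}{\mu_I}\operatorname*{ess\,inf}_{(0,t_0)}f'$, one has for $t<T_*$ and a.e. $a\ge0$
\begin{equation}\label{eq.profile}
\mu(t)\le\mu_I\Big(1-\frac t{t_0}\Big),\qquad u(t,a)\ge\kappa\ln\Big(1+\frac{\min(t,\e a)}{t_0-t}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Since $v\ge0$ and $\av v=f\ge f_{\min}$, we have $\av{\zeta(v)}\ge c_0\mu+c_1f_{\min}$. Put $\lambda:=\bmin+c_0>0$ and $d:=c_1f_{\min}-\bmax>0$. Then $\mu'\le-\lambda\mu-d$, so
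\[
0<\mu(t)\le(\mu_I+d/\lambda)\,e^{-\lambda t}-d/\lambda,\qquad t<T_* .
\]
The right hand side is convex and vanishes at $t_0$. This gives $T_*\le t_0$ and the first bound in \eqref{eq.profile}, and $\mu\to0$ at $T_*$ by Theorem~\ref{thm.local}. Theorem~\ref{thm.pos} then gives $g(\tau)\ge\kappa/(t_0-\tau)$. The second bound follows from $u(t,a)\ge\int_{(t-a)^+}^tg\,d\tau$.
\end{proof}

\begin{remark}
One obtains \cite[Proposition~7.3]{MO16} by taking $c_0=\zeta_c(0)$ and $c_1=\zeta_c'(0)$, where $\zeta_c\ge0$ is the lower convex envelope of $\zeta$ on $\rr$. The initial force balance in i) is used there too. The lower bound on $u$ is printed there with $\e\kappa$ in place of $\kappa$, which is weaker for $\e\le1$. The extra factor is a misprint: the Duhamel integral in that proof evaluates to the bound in \eqref{eq.profile}.
\end{remark}

\begin{remark}
Let $\zeta(u)=\zeta(0)+L|u|$, let $\beta$ and $f$ be constant, and assume i). Then $M\equiv f$, and Theorems~\ref{thm.global} and~\ref{thm.tear} show that the solution is global if and only if $Lf\le\beta$.
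\end{remark}

\appendix
\section{Exponential off-rates}

\begin{proposition}
Replace Assumption~\ref{ass.rates}\,a) by the following: $\zeta>0$, the function $\ln\zeta$ is Lipschitz with constant $\Lambda$, and $\int_\rr(1+|u_I|)\,\zeta(u_I)\,\rho_I\,da<\infty$. Then Theorems~\ref{thm.local}, \ref{thm.pos} and~\ref{thm.tear} remain true. This applies in particular to $\zeta(u)=\zeta_0e^{|u|}$.
\end{proposition}

\begin{proof}
The proofs of these theorems use the Lipschitz continuity of $\zeta$ only through \eqref{eq.dom} and \eqref{eq.lip}. Suppose that $|z|\le R$ on $[0,T]$. Then $v(t,s)$ lies in $[-2R,2R]$ if $s\ge0$, and in $[u_I(-s)-R,u_I(-s)+R]$ if $s<0$. On that interval $\zeta\le h(s)$ and $|\zeta'|\le\Lambda h(s)$, where
\[
h(s):=e^{2\Lambda R}\zeta(0)\quad(s\ge0),\qquad h(s):=e^{\Lambda R}\zeta(u_I(-s))\quad(s<0).
\]
Thus \eqref{eq.dom} holds with the integrable majorant $(1+|z|)(1+h)|b|$, and \eqref{eq.lip} holds with $\Lambda h(s)$ in place of $L$. Now $h$ is constant for $s\ge0$, $\delta$ vanishes for $s<0$, and $\int_{-\infty}^T(1+|z_1|)\,h\,b_1\,ds\le C$. So the rest of the proof of Theorem~\ref{thm.cut} is unchanged.
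\end{proof}

\end{document}
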